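\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\def\re{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\V{{\mathcal{V}}}
\def\po{{\partial}}
\def\la{{\lambda}}
\def\ve{{\varepsilon}}
\def\Int{\operatorname{int}}

\title{\LARGE Bott-Morse foliations with three singular components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every closed oriented manifold of even dimension at least six, and every closed simply connected manifold of dimension at least eight, carries a Bott-Morse function whose critical set has exactly three connected components: two centers and one saddle\footnote[0]{Subject Classification: Primary 57R70, 57R30; Secondary 57R65, 58E05.\newline Keywords: Bott-Morse function, singular foliation, double disc bundle, handle, surgery.}. This is best possible, since two components occur only on double disc bundles. With no hypothesis on the parity of the dimension or on the fundamental group, four components suffice in dimension at least five, and five suffice in dimension four. In dimension three there is no bound. We also show that every closed oriented manifold of dimension at least four has a closed Bott-Morse foliation with six centers and two saddles. Hence in these dimensions an excess of centers over saddles gives no recognition theorem of Reeb type.
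\end{abstract}

\tableofcontents

\section{Introduction}

How much does a function with very few critical components say about the manifold on which it is defined? For isolated singularities the answer is classical. A closed manifold having a Morse function with two critical points is homeomorphic to a sphere, by Reeb's theorem \cite{Reeb}. If there are three, it is one of the manifolds ``like projective planes'' of Eells and Kuiper \cite{EK}. Camacho and Sc\'ardua \cite{CS} arrive at the same two possibilities for Morse foliations with more centers than saddles. In general the number of critical points grows with the topology, by the Morse inequalities, and the Lusternik-Schnirelmann category bounds it from below even when the points are degenerate (see \cite{Takens}). Bondar \cite{Bondar} gives lower bounds of this kind for critical submanifolds of a prescribed type.

Functions with symmetries usually have non-degenerate critical submanifolds, in the sense of Bott \cite{Bott}, rather than critical points. The corresponding codimension one foliations were introduced by Sc\'ardua and Seade in \cite{SS1}. They show that a compact, transversally oriented foliation whose singular set is non-empty and consists of centers has exactly two of them, so the manifold is a {\it double disc bundle}: the union of two disc bundles along their common boundary. This is a strong restriction, whose homotopy theory goes back to Grove and Halperin \cite{GH}. Only five simply connected $4$-manifolds and four simply connected $5$-manifolds are double disc bundles \cite{GR, DGK}. Among the simply connected rational homology spheres of even dimension, only topological spheres can be \cite{DK}.

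In \cite{SS2} Sc\'ardua and Seade allow saddles, and look for a theorem of Reeb type in terms of the numbers $c$ of centers and $s$ of saddles. They develop a {\it foliated surgery} that reduces the singular set of a closed Bott-Morse foliation, and state that a closed oriented $3$-manifold with $c>2s$ is $S^3$, $S^1\times S^2$ or a lens space. (A further hypothesis is needed there. A Seifert manifold over $S^2$ with three exceptional fibers has such a foliation with $c=3$ and $s=1$, lifted from a function on the base with its extrema at the cone points. We make no use of that statement.) Their work leaves two questions open in higher dimensions: how far can the singular set be reduced, and which manifolds have many more centers than saddles?

One might expect the manifolds with a single saddle to form a small class, just beyond the double disc bundles, as the Eells-Kuiper manifolds lie just beyond the spheres. Our main result (Theorem \ref{Theorem:three}) says the opposite. {\it Every closed oriented manifold of even dimension $m\geq 6$, and every closed simply connected manifold of dimension $m\ge 8$, has a Bott-Morse function with exactly three connected critical submanifolds: a minimum, a saddle and a maximum. Every closed oriented manifold of dimension $m\geq5$ has one with at most four.} Thus, in the first two cases, the least number of singular components is two for double disc bundles and three for all other manifolds (Corollary \ref{Corollary:mu}).

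For the second question, notice that a Bott-Morse function always satisfies $c\le 2s+2$. We prove (Theorem \ref{Theorem:centers}) that {\it every closed oriented manifold of dimension $m\ge4$ attains this bound for every $s\geq 2$}. It does so already with four centers and one saddle if $m=4$, or if $m$ and the Euler characteristic are both even.

The proofs have two steps. In Section \ref{Section:trading} we show that a center of codimension two or three can absorb an isolated saddle of low index, and give back one whose index is nearer to $m/2$. Playing the two centers against each other, we bring all the saddles to the middle index, or to the two middle indices. The move itself is ambient surgery, as used by Kato and Matsumoto \cite{KM} and Quinn \cite{Quinn} to imitate the Lefschetz hyperplane theorem.

In Section \ref{Section:fusion} we fuse arbitrarily many isolated saddles into one connected saddle, whose middle homology records them. The antecedents are Takens' fusion of critical points into a degenerate one \cite{Takens} and Asimov's fusion of two critical points into a critical circle \cite{Asimov}. The new saddle is an orientable surface in the simplest case. We use a non-orientable surface to deal with odd Euler characteristic, and a connected sum of lens spaces to deal with torsion in odd dimensions. Section \ref{Section:sectors} gives a different surgery, which produces centers, and the theorems are assembled in Section \ref{Section:theorems}.

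We do not know whether three components always suffice in dimensions $4$, $5$ and $7$, or for odd-dimensional manifolds that are not simply connected. In these cases our bounds are five for $m=4$ and four otherwise.

\section{Definitions and examples}

Everything is of class $C^\infty$, corners are rounded without mention, and homology has integer coefficients unless stated otherwise. The letter $M$ denotes a closed, connected, oriented manifold of dimension $m$, and $n=\lfloor m/2\rfloor$. We write $D(N)$ for a closed tubular neighborhood of a submanifold $N$, and $D(E)$, $S(E)$ for the disc and sphere bundles of a vector bundle $E$.

\begin{Definition}[Bott-Morse function]
A function $f\colon M\to\re$ is {\it Bott-Morse} if its critical set is a disjoint union of closed connected submanifolds of codimension $\geq2$, and its Hessian is non-degenerate on their normal bundles. A critical component is a {\it center} if this normal Hessian is definite, and a {\it saddle} otherwise.
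\end{Definition}

The functions we construct take distinct values on distinct critical components. Their levels therefore define closed Bott-Morse foliations in the sense of \cite{SS2}: the foliation is transversally oriented, its leaves are closed off the singular set, and no leaf joins two different saddles.

\begin{Definition}[Blocks]
A {\it block} is a pair $(X,A)$, where $X$ is a compact manifold and $A\subset\po X$ is a compact submanifold of codimension zero. Its {\it suture} is $\po A$, and its {\it dual} is $(X,A^*)$, where $A^*$ is the closure of $\po X\setminus A$. A block is attached to a manifold $V$ by an embedding $A\to\po V$. We say that $(X,A)$ is {\it made of} certain blocks if it is diffeomorphic to a pair obtained from $(A\times[0,1],A\times0)$ by attaching them successively, away from $A\times0$.
\end{Definition}

\begin{Definition}[Bott handles]
Let $E_-,E_+$ be vector bundles over a closed connected manifold $S$. The block
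$$\big(D(E_-)\times_S D(E_+),\ S(E_-)\times_S D(E_+)\big)$$
is a {\it Bott handle} over $S$. Its {\it index} is the rank of $E_-$, and its {\it attaching manifold} is $S(E_-)$. The word {\it handle}, used alone, refers to the case where $S$ is a point.
\end{Definition}

A decomposition of $M$ into Bott handles determines a Bott-Morse function with one critical component for each of them, just as for ordinary handles. One takes $-|x_-|^2+|x_+|^2$ plus a constant near $S$, and interpolates along collars. All our surgeries replace some consecutive Bott handles by others that make up the same block.

Handles are {\it independent} if they are attached to the same manifold along disjoint regions. By general position, a handle attached just after one of equal or greater index can be made independent of it. We use freely the rearrangement, sliding and cancellation of handles, the Whitney trick and the $h$-cobordism theorem \cite{Milnor}, as well as the uniqueness of smooth regular neighborhoods \cite{Hirsch2}. We also use two results of Smale \cite{Smale}, both in dimension at least $6$. A block with $X$, $A$ and $A^*$ simply connected is made of the least number of handles that $H_*(X,A)$ allows. A closed simply connected manifold has a decomposition with one $0$-handle, one $m$-handle and no handles of index $1$ or $m-1$. Here and below, simply connected includes connected.

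\subsection{Clusters}

To {\it join} two blocks, choose in the boundary of each a small disc that is cut in half by the suture, and connect these discs by a tube, matching the halves that lie in the attaching regions. The result is $(X_1\natural X_2,A_1\natural A_2)$, and its suture is a connected sum of the two sutures. A {\it cluster} is a block obtained by joining finitely many handles in the pattern of a tree. Its underlying manifold is a disc.

\begin{Lemma}\label{Lemma:cluster}
{\rm(i)} The product of a cluster with $(D^1,\emptyset)$ is a cluster with the same indices. Its product with $(D^1,S^0)$ is a cluster with all indices raised by one.

{\rm(ii)} Let $m\ge4$, and let $V\cup h_1\cup\dots\cup h_r$ be an oriented $m$-manifold, where $\po V$ is connected and the $h_j$ are independent handles with indices between $1$ and $m-2$. If $(X,A)$ is any cluster with the same indices, then this manifold is obtained from $V$ by attaching $(X,A)$.
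\end{Lemma}

\begin{proof}
Multiplying by $(D^1,\emptyset)$ takes handles to handles and tubes to tubes. The other half of (i) follows by duality, since the dual of a cluster is a cluster.

For (ii), orient $X$ and identify its handles with the $h_j$, preserving orientations. This is possible because every handle has a reflection. The region $A$ is the union of the attaching regions of the handles with some $1$-handles. The complement of the attaching regions in $\po V$ is connected and has dimension at least $3$. Hence these $1$-handles can be embedded in it along disjoint arcs; the orientations guarantee that the two ends of each one fit. Attaching $X$ by this embedding of $A$ adds the $h_j$ and part of a collar.
\end{proof}

\subsection{Examples}

The following three models are used throughout.

\begin{Example}[Lagrange multipliers]\label{Example:multiplier}
Let $\varphi\colon D^d\to\re^l$ be equal to a constant unit vector $\la_0$ near $\po D^d$. Assume that $0$ is a regular value and that $S=\varphi^{-1}(0)$ is connected. Put
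$$X=D^d\times D^l,\qquad F(w,\la)=\langle\la,\varphi(w)\rangle,\qquad A=\po X\cap\{F\le0\}.$$
The critical set of $F$ is $S\times0$. It is non-degenerate, with trivial positive and negative bundles of rank $l$. Also, $0$ is a regular value of $F$ on each face of $\po X$.

The gradient of $F$ has outward component $F$ along $D^d\times\po D^l$, and it is tangent to $\po D^d\times D^l$. Add to it $F$ times the radial field of $D^d$, cut off so as to be supported where $\varphi$ is constant. We get a gradient-like field that enters $X$ along $\Int A$ and leaves along $\Int A^*$. Therefore {\it the block $(X,A)$ is made of the single Bott handle $S\times D^l\times D^l$.}
\end{Example}

\begin{Example}[Splitting a center]\label{Example:splitting}
Let $N$ be connected of codimension $k$ and let $B\subset N$ be a disc. Over $B$ write $D(N)=Q\times D^{k-1}$, where $Q=B\times[-1,1]$. Give $Q$ a handle decomposition starting from $B\times\{-1\}$, trivial near $\po B$, and let $B'$ be an intermediate level. Then $Q$ is obtained from a bicollar of $B'$ by attaching the later handles on one side and the duals of the earlier handles on the other. Put $N'=(N\setminus B)\cup B'$. Multiplying by $D^{k-1}$, we see that $D(N)$ is obtained from $D(N')$ by attaching two families of handles, lying over disjoint copies of $B'\times D^{k-1}$. We need two cases.

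\smallskip
(i) Let $a,b\ge2$ and $a+b=m-k+2$. Take in $Q$ a cancelling pair of indices $a-1$ and $a$, with $B'$ between them. Then $N'=N\#(S^{a-1}\times S^{b-1})$, and $D(N)$ is $D(N')$ with two independent handles of indices $a$ and $b$.

\smallskip
(ii) Let $k=2$ and $m=2n\geq8$. Take in $Q$ cancelling pairs $(\alpha,\beta)$ and $(\gamma,\delta)$ of indices $(n-2,n-1)$ and $(n-1,n)$. Slide $\gamma$ twice over $\beta$, to get $\gamma'=\gamma+2\beta$. Then $\po\gamma'=2\alpha$ and $\po\delta=\gamma'-2\beta$. Let $B'$ be the level above $\alpha,\gamma'$ and below $\beta,\delta$; it is simply connected. One family consists of handles $x,u$ of indices $n-1,n$, with $\po u=\pm2x$. The other consists of handles $v,z$ of indices $n,n+1$, with $\po z=\pm2v$.

\smallskip
Suppose that $D(N)$ is followed by some handles, all of index at most $\dim N$. The trajectories descending from them meet $\po D(N)$ in a compact set of dimension less than $\dim N$. We always choose $B$ off the projection of this set, so that the new handles are independent of the old ones.
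\end{Example}

\begin{Example}[Crosscaps]\label{Example:crosscap}
Let $N$ be a surface of codimension at least $2$, and let $D^4$ be a small $4$-disc that meets $N$ in a standard $2$-disc. The boundary of this $2$-disc bounds a M\"obius band $P\subset\po D^4$, whose core $\gamma$ bounds a flat disc $\Delta\subset D^4$. Put $N'=(N\setminus D^4)\cup P\cong N\#\re P^2$.

The cone $D^4$ collapses to the cone on $P$, and this collapses to $P\cup\Delta$ because $P$ collapses to $\gamma$. So $N\cup D^4$ collapses both to $N$ and to $N'\cup\Delta$. Comparing regular neighborhoods, {\it $D(N)$ is $D(N')$ with a $2$-handle whose core is $\Delta$.} Doing this at $r$ distinct points gives $r$ crosscaps and $r$ independent $2$-handles.
\end{Example}

\section{Moving the saddles to the middle index}\label{Section:trading}

In this section the centers have codimension $k=2$ or $k=3$. The second case is needed only for part (ii) of Theorem \ref{Theorem:three}.

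\begin{Definition}[Balanced submanifolds]
A closed connected submanifold $N\subset M$ is {\it balanced} if the bundle $\V$ tangent to the fibers of $\po D(N)\to N$ extends to an oriented vector bundle $\widehat\V$ over $M\setminus\Int D(N)$.
\end{Definition}

In codimension two this just says that the normal bundle of $N$ is orientable.

\begin{Lemma}[Trading]\label{Lemma:trading}
Let $N\subset M$ be balanced of codimension $k$, where $k=2$ and $m\geq4$, or $k=3$ and $m\geq7$. Let $h\subset M$ be a $p$-handle attached to $D(N)$, with $p\geq k-1$ and $2p\le m-k+1$. Then
$$D(N)\cup h=D(N')\cup h',$$
where $N'$ is balanced of codimension $k$ and $h'$ is a handle of index $q=m-k+1-p$.
\end{Lemma}

\begin{proof}
Let $\sigma\subset\po D(N)$ be the attaching sphere of $h$. Since $2(p-1)<\dim N$, after a small isotopy $\sigma$ projects to an embedded sphere $\bar\sigma\subset N$. Extend the core of $h$ radially to a disc $\Delta$ with boundary $\bar\sigma$. Then $D(N)\cup h$ is a regular neighborhood of $N\cup\Delta$, and along $\bar\sigma$ the normal bundle of $\Delta$ splits as
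$$\nu(\Delta)|_{\bar\sigma}=\nu(\bar\sigma\subset N)\oplus\V|_\sigma .$$
An oriented trivialization of $\widehat\V$ over the core of $h$ trivializes $\V|_\sigma$, so it gives a field of $(k-1)$-frames in $\nu(\Delta)$ along $\bar\sigma$. The Stiefel manifold of $(k-1)$-frames in $\re^{m-p}$ is $(q-1)$-connected, and $p\le q$. Hence the field extends over $\Delta$.

The orthogonal complement of the extended field has rank $q$ and extends $\nu(\bar\sigma\subset N)$. Exponentiating it, we obtain an embedded $K=D^p\times D^q$ with $D^p\times0=\Delta$ and $K\cap N=S^{p-1}\times D^q$. Put
$$N'=(N\setminus K)\cup(D^p\times S^{q-1}).$$
This is connected because $q\geq2$. The set $N\cup K$ collapses both to $N\cup\Delta$ and to $N'\cup(0\times D^q)$. After an ambient isotopy, this gives the stated equality.

It remains to see that $N'$ is balanced. Over $D^p\times S^{q-1}$, the normal bundle of $N'$ is trivialized by the radial direction of $D^q$ together with the frame field. For $k=2$ this extends the normal orientation of $N\setminus K$, and we are done.

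Let $k=3$. The exterior of $D(N')$ is obtained from that of $D(N)\cup h$ by attaching a handle of index $p+2\geq4$. So the oriented plane bundle $\widehat\V$ extends over it. On the part of $\po D(N')$ that lies over $N\setminus K$, this bundle is identified with the new vertical bundle $\V'$. The rest of $\po D(N')$ is obtained by adding cells of dimensions $p$, $p+2$, $m-3$ and $m-1$. For the first we may take the copy of $\Delta$ given by the radial direction of $D^q$. There the frame field trivializes $\V'$, and it was chosen so that the identification extends over this cell. The other cells have dimension at least $4$. Hence $\widehat\V$ and $\V'$ have the same Euler class on $\po D(N')$, so they are isomorphic.
\end{proof}

\begin{Proposition}\label{Proposition:middle}
Let $m\geq4$ and $k=2$, or let $M$ be simply connected of odd dimension $m\geq7$ and $k=3$. Then there is a decomposition
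$$M=D(N_-)\cup h_1\cup\dots\cup h_t\cup D(N_+),$$
where $N_\pm$ are connected of codimension $k$, every $h_j$ has index $n$ or $m-n$, and $t\equiv\chi(M)\pmod 2$.
\end{Proposition}

\begin{proof}
Start from a handle decomposition with one $0$-handle, one $m$-handle, and all other indices between $k-1$ and $m-k+1$. The $0$-handle is the union of $D(N_-)$, for an unknotted sphere $N_-=S^{m-k}$, with a handle of index $m-k+1$. Treat the $m$-handle dually. The number of handles has not changed, so it is congruent to $\chi(M)$.

Both spheres are balanced. This is clear for $k=2$. For $k=3$ the exterior of either one has the homotopy type of $(M\setminus\{{\rm point}\})\vee S^2$, where $S^2$ is a normal fiber, so the Euler class of $\V$ extends.

Order the handles by index. If the lowest index is some $p\le n-1$, apply Lemma \ref{Lemma:trading} to $N_-$ and the first handle. The new index $q$ satisfies $p\le q\le m-k$ and
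$$|q-m/2|=|(m/2-p)-(k-1)|\le (m/2-p)-1,$$
because $m/2-p\geq1$, and $m/2-p\geq3/2$ when $k=3$. If the highest index is greater than $m-n$, do the same at $N_+$ in the dual decomposition. Reorder the handles and repeat. Each step preserves the number of handles and lowers the sum of the distances from their indices to $m/2$ by at least one. So the process stops, and then all indices are $n$ or $m-n$.
\end{proof}

\section{Fusion of saddles}\label{Section:fusion}

We now replace many isolated saddles by one connected saddle.

\subsection{Orientable surfaces}

\begin{Proposition}\label{Proposition:orientable}
Let $1\le i\le m-4$ and $g\geq0$. Suppose that independent handles, one of index $i$, $2g$ of index $i+1$ and one of index $i+2$, are attached along a connected level in an oriented $m$-manifold. Then they can be replaced by one Bott handle $\Sigma_g\times D^i\times D^{m-i-2}$ of index $i$, where $\Sigma_g$ is the closed orientable surface of genus $g$.
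\end{Proposition}

\begin{proof}
We first build a cluster in dimension four. The suture of a $1$-handle, or of a $3$-handle, is a pair of parallel spheres in $S^3$. Joining these two handles gives a $4$-disc whose suture consists of three parallel spheres. The four regions they bound belong alternately to $A$ and to $A^*$. The suture of a $2$-handle is an unknotted torus, so joining a $2$-handle adds an unknotted handle to one component of the suture. Join $g$ of them at each of the two outer spheres. The suture is now an equator of $S^3$, together with an unknotted surface of genus $g$ in each hemisphere.

Let $U\subset\Int D^3$ be an unknotted handlebody of genus $g$, and let $U'$ be the closure of its complement. By the description just given, our cluster is diffeomorphic to
$$X=D^3\times[-1,1],\qquad A=(U\times\{1\})\cup(U'\times\{-1\})\cup(S^2\times[-1,0]).$$
This is the block of Example \ref{Example:multiplier}, for a function $\varphi\colon D^3\to\re$ with $\{\varphi\le0\}=U$. So it is made of the Bott handle $\Sigma_g\times D^1\times D^1$.

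Multiply it $i-1$ times by $(D^1,S^0)$ and $m-i-3$ times by $(D^1,\emptyset)$. The product is made of the Bott handle in the statement. By Lemma \ref{Lemma:cluster}(i) it is also a cluster with the given indices, and Lemma \ref{Lemma:cluster}(ii) finishes the proof.
\end{proof}

\subsection{Non-orientable surfaces}

The previous surgery absorbs the handles of middle index in pairs. The next one absorbs any number of them, one for each crosscap.

\begin{Proposition}\label{Proposition:nonorientable}
Let $(X,A)$ be a block of dimension $2n\geq8$, with $A$ simply connected. Suppose that it is made of $n$-handles $h_1,\dots,h_l$, followed by a Bott handle $H$ of index $n-1$ over a surface $S$, followed possibly by more $n$-handles. Assume that the bundle $E_+$ of $H$ is orientable and that $H_{n-1}(X,A^*)\cong\Z/2$.

Then $h_1,\dots,h_l$ and $H$ can be replaced by one Bott handle of index $n-1$ over $S\#\,l\,\re P^2$, whose negative bundle is a pull-back of $E_-$.
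\end{Proposition}

\begin{proof}
Take the $h_j$ independent, and let $L$ be the level between them and $H$. It is simply connected of dimension $2n-1$. It contains the belt spheres $b_j\cong S^{n-1}$ of the $h_j$ and the attaching manifold $\Sigma=S(E_-)$. The latter is connected of dimension $n$, and it is orientable because its normal bundle is the pull-back of $E_+$.

In the dual decomposition, $H_{n-1}(X,A^*)$ is generated by a fiber of $D(E_+)$, and the relations are the intersection numbers $b_j\cdot\Sigma$. So their greatest common divisor is $2$. Since $GL_l(\Z)$ acts transitively on primitive vectors, after sliding the $h_j$ and changing orientations we have $b_j\cdot\Sigma=2$ for all $j$. By the Whitney trick, we may assume that each $b_j$ meets $\Sigma$ transversally in exactly two points, of the same sign.

Apply Example \ref{Example:crosscap} to $S\subset D(E_+)$ at $l$ points, away from the projections of these intersections. We get a surface $S'\subset D(E_+)$ with $l$ new crosscaps, whose cores $\gamma_j$ bound discs $\Delta_j$. Now $H$ is the disc bundle of the pull-back of $E_-$ to $D(E_+)$. Thus
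$$H=H'\cup y_1\cup\dots\cup y_l,$$
where $H'$ is a Bott handle over $S'$ whose negative bundle is pulled back from $E_-$, and $y_j$ is an $(n+1)$-handle with core $\Delta_j\times D^{n-1}$. Let $\Sigma'\subset L$ be the attaching manifold of $H'$. The part of the attaching sphere of $y_j$ that lies in $L$ is
$$T_j=\Delta_j\times S^{n-2},\qquad \po T_j=\gamma_j\times S^{n-2}\subset\Sigma'.$$
Each belt sphere misses all the $T_j$, and meets $\Sigma'$ in the same two points as before.

\begin{Claim}
After an isotopy of the belt spheres in $L$, each $b_j$ misses $\Sigma'$, meets $T_j$ transversally in one point, and misses $T_{j'}$ for $j'\neq j$.
\end{Claim}

\begin{proof}[Proof of the claim]
Join the two points of $b_j\cap\Sigma'$ by an arc in $b_j$, and by an arc in $\Sigma'$ that crosses $\po T_j$ once and misses the other $\po T_{j'}$. Crossing a crosscap reverses the normal orientation of $\Sigma'$. So the two points have opposite signs when they are compared along these arcs, and the Whitney trick applies.

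Choose the Whitney disc $\Omega_j$ so that, at the crossing point, it leaves $\Sigma'$ in the direction opposite to $T_j$. Since $2+n<2n-1$, these discs can be taken disjoint, with interiors missing $\Sigma'$, all the belt spheres and all the $T_{j'}$. Near the crossing point there are coordinates $(a,t,\xi,\eta)\in\re\times\re\times\re^{n-1}\times\re^{n-2}$ in which
\begin{gather*}
\Sigma'=\{t=0,\ \eta=0\},\qquad \Omega_j=\{t\geq0,\ \xi=0,\ \eta=0\},\\
T_j=\{a=0,\ t\le0,\ \eta=0\}.
\end{gather*}
After the Whitney move, $b_j$ appears there as $\{\xi=0,\ t=|\eta|^2-\ve\}$. It meets $T_j$ once and transversally. Away from the crossing point $\Omega_j$ misses every $T_{j'}$, so the move creates no other intersection.
\end{proof}

Apply the inverse isotopy to the attaching maps of $H'$ and the $y_j$, and take $H'$ thin. Then $H'$ misses the belt spheres, so it can be attached before the $h_j$. By the claim, each $y_j$ then cancels $h_j$, and only $H'$ is left.
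\end{proof}

\subsection{Connected sums of lens spaces}

In this subsection $m=2n+1\geq9$. Let $G=\Z/e_1\oplus\dots\oplus\Z/e_r$ be a finitely generated abelian group, where the $e_j$ are its invariant factors. The value $0$ is allowed and the value $1$ is not.

\begin{Definition}[Blocks of type $G$]
A block $(W,L)$ is {\it of type $G$} if $L$ is simply connected and:
\begin{itemize}
\item[(1)] It is made of independent handles $x,u_1,\dots,u_r$, of indices $n-1,n,\dots,n$, followed by independent handles $v_1,\dots,v_r,z$, of indices $n+1,\dots,n+1,n+2$.
\item[(2)] In the level $Y$ between the two families, the belt sphere of $u_j$ meets the attaching sphere of $v_j$ transversally in $e_j$ points of the same sign, and there are no other intersections between belt spheres and attaching spheres.
\end{itemize}
\end{Definition}

We construct a standard block of this type. Let $Z$ be the disjoint union of two copies of $S^{n+1}\times D^{n-1}$ and, for each $j$, two copies of $S^n\times D^n$ plumbed positively at $e_j$ points. Connect the components of $Z$ by $1$-handles in the pattern of a tree. For $2\le t\le e_j$, attach a $2$-handle along a loop $\ell_{j,t}\subset\po Z$ that runs once through the first and once through the $t$-th plumbing of the $j$-th pair. Call the result $Y_G$.

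Attach handles to $Y_G\times[0,1]$ along all the framed spheres of $Z$: the duals of $x,u_j$ on the lower face, and $v_j,z$ on the upper face. This gives a block $(X_G,A_G)$, where $A_G$ is the resulting lower face. Up to homotopy, $X_G$ is a connected graph with $2$-cells attached along a basis of its fundamental group, so it is contractible. Hence $A_G$ is simply connected, since $X_G$ is obtained from it by attaching handles of index at least $3$. The suture $\po Y_G$ is also simply connected, because $Y_G$ is simply connected and has handles only of index $\le n+1\le 2n-3$.

\begin{Lemma}\label{Lemma:standard}
Every block $(W,L)$ of type $G$ is made of the single block $(X_G,A_G)$.
\end{Lemma}

\begin{proof}
It suffices to embed $Y_G$ in $Y$ so that the framed spheres correspond, up to reflections and isotopies of their parametrizations. Indeed, $W$ is then a product over the complement of $Y_G$.

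Use reflections of the handles to make the parametrizations of all the tubular neighborhoods orientation preserving, and all the intersections positive. The identifications at the plumbing points are then standard up to isotopy, because $SO(n)$ is connected. This gives an orientation preserving embedding $Z\to Y$. The spheres have codimension at least $n-1\geq3$, so $Y\setminus\Int Z$ is simply connected. Hence the embedding extends over the $1$-handles, and the loops $\ell_{j,t}$ bound disjoint embedded discs in the complement.

For each disc there remains a framing obstruction in $\pi_1SO(2n-2)=\Z/2$. In the attaching sphere of $v_j$, take a thin spherical shell around the $t$-th plumbing disc. Let $\tau$ be the diffeomorphism of $S^n$ that rotates the concentric spheres of this shell by a generator of $\pi_1SO(n)$, chosen to fix an axis. We may assume that $\ell_{j,t}$ crosses the shell once, along this axis, and that the other loops and the $1$-handles avoid it. Then $\tau\times{\rm id}$ extends by the identity to a diffeomorphism of $Z$, which changes the framing of $\ell_{j,t}$ and of no other loop. On the other hand $\tau$ is isotopic to the identity of $S^n$, so the attaching map of $v_j$ changes only by an isotopy. Composing with these twists removes all the obstructions.
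\end{proof}

Let $S_G$ be the connected sum of the lens spaces $L(e_j,1)$, where $L(0,1)$ means $S^1\times S^2$. Thus $H_1(S_G)=G$.

\begin{Proposition}\label{Proposition:lens}
Every block of type $G$ is made of the single Bott handle $S_G\times D^{n-1}\times D^{n-1}$.
\end{Proposition}

\begin{proof}
The manifold $S=S_G$ embeds in $\re^5$ by \cite{Hirsch1}, and it bounds an oriented hypersurface there. So it bounds a framed submanifold of $\Int D^{n+2}$. The Pontryagin-Thom construction then gives a map $\varphi\colon D^{n+2}\to\re^{n-1}$ as in Example \ref{Example:multiplier}, with $\varphi^{-1}(0)=S$. Let $(X,A)$ be the corresponding block, which is made of the Bott handle in the statement. By Lemma \ref{Lemma:standard} it is enough to prove that $(X,A)\cong(X_G,A_G)$.

Let $E$ be the exterior of $S$ in $D^{n+2}$. It is simply connected, since $S$ has codimension $n-1\geq3$. Over a point of $\Int E$, the fiber of $A$ is a hemisphere of $S^{n-2}$. Up to collars, $A$ is therefore a $D^{n-2}$-bundle over $E$, and it has handles only of index $\le n+1\le 2n-3$. Hence $A$ and $\po A$ are simply connected, and so is $A^*\cong A$.

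\begin{Claim}
The block $(X,A)$ is of type $G$.
\end{Claim}

\begin{proof}[Proof of the claim]
We have $H_*(X,A)\cong H_{*-(n-1)}(S)$. Consider the disjoint discs $C_\pm=D^{n+2}\times\{\pm\la_0/2\}$. The boundary of $C_-$ lies in $A$ and generates $H_{n+1}(A)\cong H_{n+1}(E)\cong\Z$. So $C_-$ generates $H_{n+2}(X,A)$. Likewise $C_+$ generates $H_{n+2}(X,A^*)\cong H^{n-1}(X,A)$.

Regard a neighborhood of $C_-$ as an $(n+2)$-handle $z$, attached {\it first}. Regard a neighborhood of $C_+$ as an $(n-1)$-handle $x$ with cocore $C_+$, attached {\it last}. These discs have codimension at least $3$, so the block between $z$ and $x$ is simply connected and has simply connected ends. Its relative homology is $H_1(S)=G$ in degree $n$, the free group $H_2(S)$ of the same rank in degree $n+1$, and zero otherwise. By Smale's theorem, handle slides and the Whitney trick, it is made of handles $u_j,v_j$ with the required intersections.

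Finally, $z$ has greater index than all the handles after it, and $x$ has smaller index than all those before it. By general position both are independent of all the others, so they can be moved to their prescribed places.
\end{proof}

By Lemma \ref{Lemma:standard}, $X$ is the union of $A\times[0,1]$ and $X_G$ along an embedding $A_G\subset\Int A$. Both $X$ and $X_G$ are contractible, so this embedding is a homology equivalence by the Mayer-Vietoris sequence. The manifold $A\setminus\Int A_G$ has simply connected boundary components, and it is simply connected by van Kampen's theorem. It is thus an $h$-cobordism of dimension $2n\geq8$, hence a collar. Therefore $(X,A)\cong(X_G,A_G)$.
\end{proof}

\section{Saddles with four sectors}\label{Section:sectors}

In \cite[Section 2.1]{SS2} a three-dimensional flow box is replaced by two isolated centers and a saddle circle. The following surgery extends that construction to boxes that contain singularities. Its local picture resembles the center of a trisection \cite{GK}, with four sectors in place of three.

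\begin{Lemma}\label{Lemma:sectors}
Let $(X,A)$ be a block with $X\cong D^m$ and connected suture $\Gamma$. Suppose that the standard sphere has a decomposition $S^m=D(N_1)\cup X\cup D(N_2)$, with $N_1,N_2$ connected of codimension at least $2$. Then, in any decomposition of $M$ in which $(X,A)$ appears, it can be replaced by two centers $N_1,N_2$ and one saddle $\Gamma$.
\end{Lemma}

\begin{proof}
By the disc theorem \cite{Palais}, $X$ is ambient isotopic to a hemisphere of $S^m$. So there is a diffeomorphism from $X$ to $S^m\setminus\Int X$ that is the identity on the boundary. Hence $X=D_1\cup D_2$, where $D_j\cong D(N_j)$, $D_1\cap\po X=A$ and $D_2\cap\po X=A^*$, and $D_1\cap D_2$ is a hypersurface bounded by $\Gamma$.

Write $M=V_-\cup X\cup V_+$, where $V_-$ and $V_+$ are the parts before and after $X$. In a neighborhood $\Gamma\times\re^2$ of $\Gamma$, the pieces $V_-,D_1,D_2,V_+$ are the four quadrants, in this cyclic order. Opposite pieces meet only along $\Gamma$. Take a function that is negative in the interiors of $V_-$ and $D_2$, positive in the interiors of $D_1$ and $V_+$, equal up to sign to the product of the two coordinates near $\Gamma$, and regular on the rest of its zero level. It shows that $M$ is obtained from the disjoint union $V_-\sqcup D_2$ by attaching the Bott handle $\Gamma\times D^1\times D^1$, and then the disjoint union $D_1\sqcup V_+$. Thus $N_2$ becomes a minimum and $N_1$ a maximum.
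\end{proof}

\begin{Proposition}\label{Proposition:sectors}
Suppose that a decomposition of $M$ contains $r\geq1$ independent $p$-handles attached along a connected level, where $2\le p\le m/2$. Assume that $r$ is even, or $r=1$, or $m=4$. Then these handles can be replaced by two centers and one saddle.
\end{Proposition}

\begin{proof}
By Lemmas \ref{Lemma:cluster}(ii) and \ref{Lemma:sectors}, it is enough to decompose $S^m$ into two centers and $r$ independent $p$-handles.

If $r=1$, attach a trivial $p$-handle to a disc; the complement is $D(S^{m-p-1})$. Otherwise start from
$$S^m=D(S^{2p-2})\cup D(S^{m-2p+1}).$$
If $r$ is even, split the first center $r/2$ times as in Example \ref{Example:splitting}(i), with $a=b=p$. If $m=4$ then $p=2$, and we add $r$ crosscaps to the first center as in Example \ref{Example:crosscap}.
\end{proof}

\section{The existence theorems}\label{Section:theorems}

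We can now prove the main result.

\begin{Theorem}\label{Theorem:three}
Every closed, connected, oriented manifold $M$ of dimension $m\geq5$ admits a Bott-Morse function with exactly two centers and at most two saddles. More precisely:

{\rm(i)} If $m$ is even, there is such a function with a single saddle, which is a surface. The centers have codimension two.

{\rm(ii)} If $m\geq9$ is odd and $M$ is simply connected, there is such a function with a single saddle, which is a connected sum of lens spaces and copies of $S^1\times S^2$. The centers have codimension three.

{\rm(iii)} If $m$ is odd, there is such a function with two saddles, which are orientable surfaces. The centers have codimension two.
\end{Theorem}

\begin{proof}
(i) By Proposition \ref{Proposition:middle}, $M$ consists of $D(N_-)$, $D(N_+)$ and $r$ independent $n$-handles, with $r\equiv\chi(M)\pmod2$.

Assume first that $r$ is even. This is automatic when $m=6$, since the intersection form is then skew-symmetric. Split $N_-$ as in Example \ref{Example:splitting}(i), with $(a,b)=(n-1,n+1)$. All the handles are independent, and Proposition \ref{Proposition:orientable}, with $i=n-1$, fuses them into one saddle.

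Now let $r$ be odd, so that $m\geq8$. Split $N_-$ as in Example \ref{Example:splitting}(ii), getting handles $x,u,v,z$. The two new families and the $r$ old handles lie over disjoint simply connected regions, whose complement is connected. Joining these regions by $1$-handles along a tree, we get a simply connected region $A$. Let $(X,A)$ be the block made of all these handles. From $\po u=\pm2x$ and $\po z=\pm2v$ we get
$$H_{n-1}(X,A)\cong\Z/2,\qquad H_{n-1}(X,A^*)\cong H^{n+1}(X,A)\cong\Z/2 .$$
Attach first the old handles and $v$, then the independent handles $x$ and $z$, and finally $u$. Proposition \ref{Proposition:orientable}, with $g=0$, fuses $x$ and $z$ into a Bott handle over $S^2$ with trivial bundles. By Proposition \ref{Proposition:nonorientable}, this absorbs the $r+1$ handles that precede it, and its negative bundle remains trivial. All the levels are simply connected, since all indices and coindices are at least $3$. So the same proposition applies to the dual block $(X,A^*)$, and it absorbs $u$. What is left is one Bott handle, over a connected sum of $r+2$ projective planes.

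\smallskip
(ii) Apply Proposition \ref{Proposition:middle} with $k=3$. The cobordism $W$ between $D(N_-)$ and $D(N_+)$ is simply connected, and so are its levels. The total number of handles is even, since $\chi(M)=0$. Splitting $N_-$ with $a=b=n$ adds two $n$-handles, and splitting $N_+$ in the same way adds two $(n+1)$-handles. So we may assume that there are equally many handles of each index.

By handle slides, put the square matrix of intersection numbers in Smith normal form. Realize it geometrically by the Whitney trick, and cancel the pairs with entry $1$. Now split each center once, with $(a,b)=(n-1,n+1)$. This adds handles of indices $n-1,n+1$ at $N_-$, and of indices $n+2,n$ at $N_+$. They are independent of each other and of the rest, because $n+2\le2n-2=\dim N_\pm$. The new handles of indices $n$ and $n+1$ count as a pair with invariant factor $0$. Thus the cobordism between the two new centers is a block of type $G$, for some $G$, and Proposition \ref{Proposition:lens} applies.

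\smallskip
(iii) Apply Proposition \ref{Proposition:middle} with $k=2$. The manifolds $M$ and $N_\pm$ have odd dimension, so their Euler characteristics vanish. Hence there are equally many handles, say $r$, of each of the indices $n$ and $n+1$. Adding a cancelling pair if necessary, we may assume that $r$ is even.

In the middle level, choose two small disjoint discs that miss all the belt spheres and attaching spheres. Insert there cancelling pairs of indices $(n-1,n)$ and $(n+1,n+2)$. The first members of these pairs and the $r$ original $n$-handles are independent handles attached to $D(N_-)$. The duals of the second members have indices $n+1$ and $n-1$. Together with the duals of the $r$ original $(n+1)$-handles, they are independent handles attached to $D(N_+)$. Proposition \ref{Proposition:orientable}, with $i=n-1$, fuses each of these two families into one saddle.
\end{proof}

Next we make the number of centers as large as possible.

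\begin{Theorem}\label{Theorem:centers}
Let $M$ be a closed, connected, oriented manifold of dimension $m\geq4$. A Bott-Morse function on $M$ with $s$ saddles has at most $2s+2$ centers, and for every $s\geq2$ there is one with exactly $2s+2$ centers. If $m=4$, or if $m$ and $\chi(M)$ are both even, then there is also one with four centers and a single saddle.
\end{Theorem}

\begin{proof}
The attaching manifold of a saddle has at most two components. So passing a saddle lowers the number of components of the sublevel set by at most one, while passing a maximum does not change it. Hence there are at most $s+1$ minima, and likewise at most $s+1$ maxima.

Start from Proposition \ref{Proposition:middle} with $k=2$. If $m$ is even we have $r$ independent $n$-handles, and by Example \ref{Example:splitting}(i) we may assume that $r\geq2$. When $r$ is even or $m=4$, Proposition \ref{Proposition:sectors} gives four centers and one saddle. Otherwise apply it to one of the handles and then to the other $r-1$, to get six centers and two saddles.

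If $m$ is odd, arrange as in the previous proof that there are $r$ handles of each middle index, with $r$ even and positive. Apply Proposition \ref{Proposition:sectors} to the $n$-handles and to the duals of the $(n+1)$-handles. Again we get six centers and two saddles.

Finally, Lemma \ref{Lemma:sectors} applies to the flow box $(D^{m-1}\times[0,1],D^{m-1}\times0)$, with $N_1$ and $N_2$ points. This adds two centers and one saddle, as many times as we wish.
\end{proof}

In particular, neither $c>s$ nor $c>2s$ places any restriction on a closed oriented manifold of dimension at least four.

Let $\mu(M)$ be the least number of critical components of a Bott-Morse function on $M$. By definition, $\mu(M)=2$ exactly when $M$ is a double disc bundle with fibers of dimension at least two.

\begin{Corollary}\label{Corollary:mu}
Let $M$ be a closed, connected, oriented manifold of dimension $m\ge2$.

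{\rm(i)} We have $\mu(M)\le5$ if $m=4$, and $\mu(M)\le4$ if $m\geq5$. In dimensions two and three $\mu$ is unbounded.

{\rm(ii)} If $m\geq6$ is even, or if $m\geq8$ and $M$ is simply connected, then $\mu(M)=3$ unless $M$ is such a double disc bundle.

{\rm(iii)} Every aspherical $M$ of even dimension $m\geq6$ has $\mu(M)=3$.
\end{Corollary}

\begin{proof}
The upper bounds are Theorems \ref{Theorem:three} and \ref{Theorem:centers}. If $m\le3$, every critical component is a point or a circle. Then the Morse-Bott inequalities give $\dim H_*(M;\Z/2)\le2\mu(M)$, so $\mu$ is unbounded.

For (iii) we recall why an aspherical manifold cannot be $D(N_-)\cup D(N_+)$ with codimensions $k_\pm\geq2$ (compare \cite{DeVito}). Let $\widetilde N_\pm$ be the inverse images of the centers in the contractible universal cover $\widetilde M$, and let $d_\pm$ be the top degrees in which their mod $2$ homology is non-zero. For $j\geq2$, excision and the Thom isomorphism give
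$$H_{j-1}(\widetilde N_-;\Z/2)\cong H_j(\widetilde M,\widetilde N_-;\Z/2)\cong H_{j-k_+}(\widetilde N_+;\Z/2).$$
Taking $j=d_++k_+$ we get $d_->d_+$. By symmetry $d_+>d_-$, a contradiction.
\end{proof}

\end{document}
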